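# An elementary proof of Demeter's log N bound for singular integrals along N directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeter proved that the maximum of a Hörmander–Mikhlin multiplier over $N$ arbitrary directions in the plane has $L^2$ norm $O(\log N)$. His proof uses the Chang–Wilson–Wolff inequality and a theorem of Lacey and Li that implies Carleson's theorem on Fourier series. We give a short, self-contained proof by induction on $N$. Beyond calculus, it uses only Plancherel's theorem and the one-dimensional Hardy–Littlewood maximal theorem.

## 1. Introduction

For $m:\mathbb R\setminus\{0\}\to\mathbb C$ of class $C^k$, put
$$[m]_k=\max_{0\le j\le k}\ \sup_{t\ne0}|t^jm^{(j)}(t)|.$$
This quantity is invariant under dilations of $m$. We write $(x,y)$ for points of $\mathbb R^2$ and $(\xi,\eta)$ for frequencies. With $D=(D_x,D_y)=-i\nabla$, the Fourier multiplier with symbol $\sigma$ is $\sigma(D)$.

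**Theorem** (Demeter [D, Theorem 1.1]). *There is an absolute constant $C$ such that for every set $V$ of $N\ge2$ unit vectors in $\mathbb R^2$, every $m$ with $[m]_4<\infty$, and every $f\in L^2(\mathbb R^2)$,*
$$\Big\|\max_{v\in V}|m(v\cdot D)f|\Big\|_2\le C\,[m]_4\,(\log N)\,\|f\|_2 .$$

The order $\log N$ is optimal [D, Proposition 3.3].

### Previous proofs

Demeter's proof combines four ingredients:

- the Lacey–Li single-annulus theorem [LL], which is proved by time-frequency analysis and implies Carleson's theorem;
- the Chang–Wilson–Wolff good-$\lambda$ inequality [CWW];
- the comparison of martingale differences with Littlewood–Paley projections, due to Grafakos, Honzík and Seeger [GHS];
- an interpolation argument.

Easier proofs are known in special cases. For $m=\operatorname{sgn}$ the bound goes back to Christ, Duoandikoetxea and Rubio de Francia [CDR], and it follows from the Rademacher–Menshov theorem. For general $m$, Kim [K] avoided [LL] when $V$ is equidistributed. For lacunary $V$ the better bound $\sqrt{\log N}$ holds [DD, ADP]. The last three papers use [CWW].

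For general $m$ and $V$, I know of no proof other than Demeter's. The October 2026 survey [DP, §4] calls the result a deep theorem and notes that the elementary argument for $\operatorname{sgn}$ collapses for general symbols.

### What is new

The proof below covers all $m$ and $V$ and uses none of the four ingredients above. Its main new step is the recursion (11).

We split the directions into lacunary blocks around their median, so that each block contains $N_b\le N/2$ directions. On each block, the operator is the sum of its restriction to the corresponding frequency sector and a remainder. Estimating the remainder by $\sqrt{\log N}$ at each of $\log N$ steps would give only $(\log N)^{3/2}$. Instead we bound it pointwise by
$$\sqrt{\log N-\log N_b}\;g,$$
with one function $g$ for all blocks and $\|g\|_2\le C\|f\|_2$. The Cauchy–Schwarz inequality then closes the induction.

### Sources of ideas

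Induction on sets of directions follows the almost-orthogonality method of Alfonseca, Soria and Vargas [ASV]; see also [K]. The lacunary splitting goes back to Nagel, Stein and Wainger [NSW].

Lemma 1 is an instance of the principle that uniform smoothness gives a one-sided square function estimate [P, MTX]. We prove it by running a Bellman function along a heat flow, in the spirit of [PV]. The function is modelled on Amemiya's formula for Orlicz norms. With equal weights, Lemma 2 is a $\sqrt{\log n}$ estimate of the kind derived from [CWW] in [GHS, DD, GRSY].

### Conventions

Constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. By density we assume that $\hat f$ has compact support. Every bounded multiplier applied to $f$ is then given by an absolutely convergent integral, so Fubini's theorem turns the integral identities between symbols below into pointwise identities.

## 2. Reduction to slopes

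For $a\in\mathbb R$ and a finite nonempty set $A\subset\mathbb R$, put
$$T_a=m(D_x+aD_y),\qquad T_A^*f=\max_{a\in A}|T_af|.$$

**Proposition.** *If $[m]_3\le1$, then $\|T_A^*f\|_2\lesssim(1+\log\#A)\|f\|_2$.*

To deduce the Theorem, split $V$ into four arcs and rotate the plane. We may then assume that each $v\in V$ has the form $v_1(1,a)$ with $2^{-1/2}\le v_1\le1$. Let $A$ be the set of these slopes $a$, and put
$$m^\sharp(t)=(t\,m(t))',\qquad\text{so that}\qquad [m^\sharp]_k\le(k+2)[m]_{k+1}.$$
Since $v_1m(v_1t)=\int_0^{v_1}m^\sharp(\tau t)\,d\tau$, we have
$$\max_{v\in V}|m(v\cdot D)f|\le\sqrt2\int_0^1\max_{a\in A}\big|m^\sharp\big(\tau(D_x+aD_y)\big)f\big|\,d\tau .$$
Now apply Minkowski's inequality, and then the Proposition to each symbol $m^\sharp(\tau\,\cdot)$.

## 3. A weighted maximal inequality

Let $p_1,\dots,p_n>0$ have sum $1$, and put
$$w_j=\log(e/p_j)\ge1. \tag{1}$$

**Lemma 1.** *Let $u,G:[0,\infty)\to L^2(\mathbb R^2;\mathbb C^n)$ be $C^1$ maps whose values have Fourier support in a fixed compact set. Suppose that*
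$$\partial_tu+\partial_y^2u=\partial_yG$$
*and that $u(t)\to0$ in $L^2$ as $t\to\infty$. Then*
$$\int_{\mathbb R^2}\max_j\frac{|u_j(0)|^2}{w_j}\le5\int_0^\infty\!\!\int_{\mathbb R^2}\max_j|G_j(t)|^2\,dt .$$

*Proof.* For $z\in\mathbb C^n=\mathbb R^{2n}$ define
$$\Phi(z)=\inf_{\lambda>0}\Psi(z,\lambda),\qquad \Psi(z,\lambda)=\lambda\sum_jp_je^{|z_j|^2/\lambda}.$$
The function $\lambda e^{r/\lambda}$ is convex in $(r,\lambda)$ and increasing in $r$. Hence $\Psi$ is jointly convex, and so $\Phi$ is convex. Also, $\Phi$ is homogeneous of degree 2.

Let $z\ne0$ and write $q_j=|z_j|^2/\lambda$. Then $\Psi\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$, and
$$\partial_\lambda\Psi=\sum_jp_j(1-q_j)e^{q_j},\qquad \partial_\lambda^2\Psi=\lambda^{-1}\sum_jp_jq_j^2e^{q_j}>0.$$
So the minimizing $\lambda$ is unique, and by the implicit function theorem $\Phi$ is smooth away from $0$. At the minimizer $\partial_\lambda\Psi=0$. Since $(2-q)e^q\le e$ for all $q$, this gives
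$$\sum_jp_je^{q_j}=\sum_jp_jq_je^{q_j}=\sum_jp_j(2-q_j)e^{q_j}\le e .$$
In particular $q_j\le w_j$, and therefore
$$\max_j|z_j|^2/w_j\le\lambda\le\Phi(z). \tag{2}$$

With this $\lambda$ fixed, $\Psi(\cdot,\lambda)$ touches $\Phi$ from above at $z$. Thus the Hessian $H_z$ of $\Phi$ at $z$ is at most that of $\Psi(\cdot,\lambda)$:
$$0\le H_z[h,h]\le\sum_jp_j(2+4q_j)e^{q_j}|h_j|^2\le6e\max_j|h_j|^2. \tag{3}$$

It follows that $\nabla\Phi$ is Lipschitz, with $\nabla\Phi(0)=0$. Put $H_0=0$. Then $\partial_y(\nabla\Phi(u))=H_u\partial_yu$ almost everywhere, because the derivative of a Lipschitz function vanishes almost everywhere on its zero set. Integrating by parts in $y$ and completing the square, we get
$$\frac d{dt}\int\Phi(u)=\int\nabla\Phi(u)\cdot\partial_y(G-\partial_yu)=\int H_u[\partial_yu,\partial_yu-G]\ge-\frac14\int H_u[G,G].$$
By homogeneity, $\int\Phi(u(t))\to0$ as $t\to\infty$. Integrate in $t$ and use (2), (3) and $6e/4<5$. ∎

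For $a\ne0$ and $\xi\eta\ne0$ we write from now on
$$\rho=-\frac{\xi}{a\eta},\qquad \phi_a(\xi,\eta)=\frac1{(1+\rho^2)^2}.$$

**Lemma 2.** *If $a_1,\dots,a_n\ne0$ and $[B_j]_2\le1$ for each $j$, then*
$$\Big\|\max_jw_j^{-1/2}\big|\phi_{a_j}(D)B_j(D_y)f\big|\Big\|_2\lesssim\|f\|_2 .$$

*Proof.* Let $\ell_j=3(\eta^2+\xi^2/a_j^2)$, so that $\phi_{a_j}\ell_j^2=9\eta^4$. Define
$$\hat u_j(t)=(1+t\ell_j)e^{-t\ell_j}\,e^{t\eta^2}\,\phi_{a_j}B_j(\eta)\hat f .$$
Then $u_j(0)=\phi_{a_j}(D)B_j(D_y)f$. Since $\eta^2\le\ell_j/3$, dominated convergence gives $u_j(t)\to0$ in $L^2$. The $t$-derivative of $(1+t\ell)e^{-t\ell}$ is $-t\ell^2e^{-t\ell}$. Hence $(\partial_t-\eta^2)\hat u_j=i\eta\hat G_j$, where
$$\hat G_j(t)=9\,e^{-3t\xi^2/a_j^2}\cdot t\eta^2e^{-t\eta^2}B_j(\eta)\cdot\hat F_t,\qquad \hat F_t=i\eta e^{-t\eta^2}\hat f .$$

Let $M_x,M_y$ be the Hardy–Littlewood maximal operators in the two variables. The first factor in $\hat G_j$ is a Gaussian average in $x$, so it is dominated by a constant times $M_x$.

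The second factor is $h(\sqrt t\,\eta)$, where $h(s)=s^2e^{-s^2}B_j(s/\sqrt t)$. The function $h$ is $C^1$ on $\mathbb R$, its derivative is Lipschitz, and $\|h\|_1+\|h''\|_1\lesssim1$. Thus $|\check h(y)|\lesssim(1+y^2)^{-1}$, and this factor is dominated by a constant times $M_y$.

Consequently $\max_j|G_j(t)|\lesssim M_xM_yF_t$. By Lemma 1, the maximal theorem and Plancherel's theorem, the square of the norm to be estimated is
$$\lesssim\int_0^\infty\|F_t\|_2^2\,dt=\tfrac12\|f\|_2^2 .\qquad∎$$

## 4. Localization to sectors

Assume from now on that $[m]_3\le1$. For real $b\ne0$ put
$$J_b=\{a: e^{-1}<a/b\le1\},\qquad d\nu(b)=db/|b|,$$
and let $P_b$ be the Fourier projection onto the sector $\{-\xi/\eta\in J_b\}$. For every $a\ne0$, the set $\{b:a\in J_b\}$ has $\nu$-measure $1$. In particular, by Plancherel's theorem,
$$\int\|P_bf\|_2^2\,d\nu(b)=\|f\|_2^2. \tag{4}$$

The set of $b$ for which $J_b$ contains both $a$ and $-\xi/\eta=a\rho$ has measure $1-\kappa(\rho)$, where
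$$\kappa(\rho)=\begin{cases}|\log\rho|,&e^{-1}\le\rho\le e,\\ 1,&\text{otherwise.}\end{cases}$$
Therefore, for $a\neq0$,
$$T_af=\int_{\{b:\,a\in J_b\}}T_aP_bf\,d\nu(b)+R_af, \tag{5}$$
where $R_a$ has symbol $r_a=\kappa(\rho)\,m(\xi+a\eta)$. The purpose of averaging over $b$ is that $\kappa$ is Lipschitz and vanishes at $\rho=1$, which is where $m(\xi+a\eta)$ is singular.

**Lemma 3.** *Let $c_1,\dots,c_n$ be distinct elements of $\{\pm e^k:k\in\mathbb Z\}$, and let $w_j$ be as in (1). There is a function $g\ge0$ with $\|g\|_2\lesssim\|f\|_2$ such that, for every $j$,*
$$|R_af|\le\sqrt{w_j}\;g\qquad\text{whenever } e^{-2}<a/c_j\le1 .$$

*Proof.* Fix $(\xi,\eta)$ with $\xi\eta\ne0$, and write
$$\omega=\xi+a\eta=a\eta(1-\rho)=\xi(1-1/\rho). \tag{6}$$
The function $a\mapsto ar_a$ extends continuously to $\mathbb R$ and vanishes at $0$. It is $C^1$ outside a finite set. Since $a\partial_a\rho=-\rho$, its derivative is
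$$s_a:=\partial_a(ar_a)=\big(\kappa(\rho)-\rho\kappa'(\rho)\big)m(\omega)+\frac{\kappa(\rho)}{1-\rho}\,\omega m'(\omega).$$
We have $|\rho\kappa'(\rho)|\le1$ and $\kappa(\rho)\le e|1-\rho|$, so $|s_a|\le2+e$. Put $S_a=s_a(D)$. For $e^{-2}<a/c_j\le1$, the fundamental theorem of calculus gives
$$|R_af|=\Big|\frac{c_j}a\int_0^{a/c_j}S_{\tau c_j}f\,d\tau\Big|\le\sqrt{w_j}\,g,\qquad g:=e^2\int_0^1\max_kw_k^{-1/2}|S_{\tau c_k}f|\,d\tau .$$
By Minkowski's inequality, it remains to show that, uniformly in $\tau>0$,
$$\Big\|\max_jw_j^{-1/2}|S_{\tau c_j}f|\Big\|_2\lesssim\|f\|_2. \tag{7}$$

If $|\rho|<e^{-1}$ or $|\rho|>e$, then $s_a=m(\omega)+\omega m'(\omega)/(1-\rho)$. By (6) and the mean value theorem,
$$s_a=\begin{cases}m^\sharp(\omega)+O(|\rho|)=m^\sharp(a\eta)+O(|\rho|),&|\rho|<e^{-1},\\[2pt] m(\omega)+O(|\rho|^{-1})=m(\xi)+O(|\rho|^{-1}),&|\rho|>e.\end{cases}$$
Since $s_a$ is bounded, $1-\phi_a=O(\rho^2)$ and $\phi_a=O(\rho^{-4})$, we can write
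$$S_af=T_0f-\phi_a(D)T_0f+\phi_a(D)\,m^\sharp(aD_y)f+\varepsilon_a(D)f, \tag{8}$$
where $|\varepsilon_a|\lesssim\min(|\rho|,|\rho|^{-1})$.

Take $a=\tau c_j$ and consider the contribution of each term of (8) to (7).

- The first contributes at most $\|f\|_2$, since $w_j\ge1$.
- The second is bounded by Lemma 2 with $B_j=1$, applied to $T_0f$.
- The third is bounded by Lemma 2 with $B_j=\frac14m^\sharp(\tau c_j\,\cdot)$.
- For the fourth, summing geometric series gives $\sum_j|\varepsilon_{\tau c_j}(\xi,\eta)|^2\lesssim1$. By Plancherel's theorem, $\sum_j\|\varepsilon_{\tau c_j}(D)f\|_2^2\lesssim\|f\|_2^2$.

This proves (7). ∎

## 5. Proof of the Proposition

For a finite nonempty set $A\subset\mathbb R$, put
$$Q(A)=\frac{\|T_A^*\|_{2\to2}^2}{1+\log\#A}.$$
We must show that $Q(A)\lesssim1+\log\#A$. For a singleton, $Q(A)\le1$.

Let $N=\#A\ge2$. The measure-preserving shear $(x,y)\mapsto(x,y+a_0x)$ conjugates $T_a$ to $T_{a+a_0}$, so $Q$ is invariant under translations of $A$. We may therefore assume that $0$ is a median of $A$, that is, at most $N/2$ points of $A$ lie in each open half-line.

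Put $A_b=A\cap J_b$. For those $b$ with $A_b\ne\emptyset$, write
$$N_b=\#A_b\le N/2,\qquad L_b=1+\log N_b,\qquad L=1+\log N .$$

**Choice of weights.** Consider the intervals $\{a:e^{-2}<a/c\le1\}$ with $c\in\{\pm e^k:k\in\mathbb Z\}$. Every $J_b$ is contained in one of them, and every nonzero real number lies in exactly two of them. Let $I_1,\dots,I_n$ be those that meet $A$, and set
$$p_j=\frac{\#(A\cap I_j)}{\sum_k\#(A\cap I_k)}\ge\frac{\#(A\cap I_j)}{2N}.$$
If $A_b\neq\emptyset$, choose $j$ with $J_b\subset I_j$. Since $2e\le8\le(N/N_b)^3$,
$$w_j\le\log(2eN/N_b)\le4(L-L_b).$$
Lemma 3, with its function doubled, now provides a single $g$ such that
$$\|g\|_2\lesssim\|f\|_2,\qquad |R_af|\le\sqrt{L-L_b}\;g\quad\text{for all $b$ and all }a\in A_b. \tag{9}$$

**The recursion.** Let $a\in A\setminus\{0\}$. Recall that $\{b:a\in J_b\}$ has measure $1$. By (5) and (9),
$$|T_af|\le\int_{\{b:\,a\in J_b\}}\Big(T^*_{A_b}P_bf+\sqrt{L-L_b}\;g\Big)\,d\nu(b). \tag{10}$$
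The Cauchy–Schwarz inequality in $\mathbb R^2$ gives
$$\Big(T^*_{A_b}P_bf+\sqrt{L-L_b}\;g\Big)^2\le L\left(\frac{(T^*_{A_b}P_bf)^2}{L_b}+g^2\right).$$
Square (10), apply Jensen's inequality, and take the maximum over $a$. Including the slope $a=0$, we obtain the pointwise bound
$$\frac{(T_A^*f)^2}{L}\le|T_0f|^2+g^2+\int_{\{b:\,A_b\ne\emptyset\}}\frac{(T^*_{A_b}P_bf)^2}{L_b}\,d\nu(b).$$
Integrate over $\mathbb R^2$ and use (4) and (9). This gives, with an absolute constant $C_0$,
$$Q(A)\le C_0+\max_{b:\,A_b\ne\emptyset}Q(A_b). \tag{11}$$

Each $A_b$ has at most $N/2$ elements, so induction on $N$ yields $Q(A)\le1+C_0\log_2N$. That is,
$$\|T_A^*\|_{2\to2}^2\le(1+\log N)(1+C_0\log_2N).$$
This proves the Proposition, and hence the Theorem. ∎
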